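\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\mtp}{{\rm MTP}_{2}}
\newcommand{\cd}{\,|\,}
\newcommand{\cip}{\mathrel{\perp\!\!\!\perp}}

\title{Total positivity and conditional independence:\\ an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Fallat, Lauritzen, Sadeghi, Uhler, Wermuth and Zwiernik that the independence model of an $\mtp$ distribution is an upward-stable, singleton-transitive, compositional semigraphoid. The theorem is false as stated: a strictly positive distribution of four binary variables violates singleton-transitivity, and is also not faithful to its concentration graph. We give a short proof of all the other assertions in their original generality, and of singleton-transitivity at almost every fixed value of the conditioning variables. The proof integrates one elementary inequality and makes no use of association or covariances. Finally, we determine the graphs for which a positive continuous $\mtp$ density guarantees faithfulness.

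\medskip\noindent
\emph{MSC:} Primary 60E15, 62H99.\\
\emph{Keywords:} concentration graph, context-specific independence, faithfulness, positive dependence, upward-stability.
\end{abstract}

\section{Introduction}

This paper is about the conditional independences that are compatible with total positivity. A density $f$ on a product of subsets of the real line is \emph{multivariate totally positive of order two} ($\mtp$) when
\begin{equation}\label{eq:mtp}
f(x)f(y)\;\le\; f(x\wedge y)f(x\vee y)\qquad\text{for all }x,y,
\end{equation}
with minima and maxima taken in each coordinate. The condition is the hypothesis of the FKG inequality \cite{FKG}, and its statistical theory was developed by Sarkar \cite{Sarkar} and by Karlin and Rinott \cite{KR}.

The main theorem of Fallat et al.\ \cite[Theorem 5.3]{F} asserts that the independence model of every $\mtp$ distribution is an upward-stable, singleton-transitive, compositional semigraphoid. From this they deduce faithfulness to the concentration graph whenever the model is a graphoid \cite[Theorem 6.1]{F}; see also Sadeghi \cite[Section 7.1]{Sadeghi}. Their proof passes to indicator variables and splits a covariance into two non-negative terms. It relies on closure of $\mtp$ under marginalization and monotone discretization, on the FKG inequality, on Sarkar's monotonicity of conditional expectations, and on the theorem of Lebowitz \cite{Lebowitz} and Newman \cite{Newman} that uncorrelated associated variables are independent.

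\emph{The theorem cannot be proved in full, because its singleton-transitivity clause is false.} Example~\ref{ex:counter} refutes this clause, and the faithfulness theorem with it. We know of no earlier record of this failure. What we prove is every other clause, with no added hypothesis, together with a corrected form of the false one. The argument is self-contained and uses none of the results listed above. Its core is a statement about three $\mtp$ variables: if two of them are independent, then one of these two is independent of the remaining pair.

The starting inequality, Lemma~\ref{lem:swap}, is classical. It is the one-coordinate step in the proof of the four functions theorem of Ahlswede and Daykin \cite{AD}; see \cite[Chapter 6]{AS}, and \cite{KR} for densities. Our observation is that independence turns it into an identity, which can be solved by integrating twice. The closest work in this direction is by Chan and Pak \cite{CP}. By a much longer argument, they show that equality in the four functions and FKG inequalities on a finite distributive lattice forces a product decomposition. We need only a one-coordinate case, but we need it for continuous variables as well. Becker, Geiger and Meek \cite{BGM} prove a related either--or statement for positive binary distributions, also by factoring an identity. The reduction of independence statements to pairs of variables is standard; see Mat\'u\v{s} \cite{Matus}.

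Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:basic} proves the three-variable statement. Section~\ref{sec:CI} derives the main result, Theorem~\ref{thm:main}, and gives the counterexample. Section~\ref{sec:faith}, which is not needed for the main result, shows what remains true of faithfulness. Section~\ref{sec:disc} contains some closing remarks.

\section{Preliminaries and notation}\label{sec:prelim}

The setting is that of \cite{F}. The index set $V$ is finite, and each $X_v$, $v\in V$, takes values in a finite set or an open interval $\cX_v\subseteq\mathbb R$, carrying counting or Lebesgue measure respectively. The distribution $P$ of $X=(X_v)_{v\in V}$ has a density $f$ with respect to the product measure, and $P$ is called $\mtp$ if $f$ satisfies (\ref{eq:mtp}). No support or moment condition is imposed. We write $f_A$ for the function obtained by integrating out the variables outside $A$. As such integrals can diverge on a null set, densities may take the value $\infty$, with $0\cdot\infty=0$.

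For $P$-almost every $x_C$ we have $0<f_C(x_C)<\infty$, and we then let $P^{x_C}$ be the conditional distribution with density $f(\cdot,x_C)/f_C(x_C)$. This density visibly inherits (\ref{eq:mtp}) from $f$.

For disjoint sets $A,B,C$, the conditional independence $A\cip B\cd C$ means that $f_{A\cup B\cup C}\,f_C=f_{A\cup C}\,f_{B\cup C}$ almost everywhere. By Fubini's theorem, for disjoint $A,B,C,D$,
\begin{equation}\label{eq:slice}
A\cip B\cd C\cup D\quad\Longleftrightarrow\quad A\cip B\cd D\ \text{ under $P^{x_C}$ for $P$-almost every }x_C .
\end{equation}

The \emph{independence model} of $P$ is the set of its conditional independences. For any $P$ it is a \emph{semigraphoid} \cite[Section 3.1]{Lau}: the relation is symmetric in $A$ and $B$, and
\begin{equation}\label{eq:sg}
A\cip B\cup D\cd C\quad\Longleftrightarrow\quad A\cip B\cd C\ \text{ and }\ A\cip D\cd B\cup C .
\end{equation}
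Writing $u$ for $\{u\}$, the three further properties at issue are:
\begin{itemize}
\item \emph{upward-stability}: $A\cip B\cd C$ implies $A\cip B\cd C\cup D$ for all $D\subseteq V\setminus(A\cup B)$;
\item \emph{composition}: $A\cip B\cd C$ and $A\cip D\cd C$ imply $A\cip B\cup D\cd C$;
\item \emph{singleton-transitivity}: $u\cip v\cd C$ and $u\cip v\cd C\cup w$ imply that $u\cip w\cd C$ or $v\cip w\cd C$.
\end{itemize}

The \emph{concentration graph} $G(P)$ has vertex set $V$, with $uv$ an edge unless $u\cip v\cd V\setminus\{u,v\}$. We call $P$ \emph{faithful} to a graph if $A\cip B\cd C$ holds exactly when every path from $A$ to $B$ meets $C$.

\section{Three totally positive variables}\label{sec:basic}

We begin with the classical inequality, including its proof. One coordinate is singled out, with values $s,t$, and $z,z'$ denote values of all the others.

\begin{lem}\label{lem:swap}
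If $f$ is $\mtp$, then
\begin{equation}\label{eq:swap}
\begin{split}
&f(z,s)f(z',t)+f(z,t)f(z',s)\\
&\qquad\le\; f(z\wedge z',s)f(z\vee z',t)+f(z\wedge z',t)f(z\vee z',s).
\end{split}
\end{equation}
Consequently all marginals of $f$ are $\mtp$.
\end{lem}

\begin{proof}
By symmetry let $s\le t$, and write (\ref{eq:swap}) term by term as $p+q\le M+m$. From (\ref{eq:mtp}) we have $p\le M$ and $q\le M$. Applying (\ref{eq:mtp}) once at level $s$ and once at level $t$ gives $pq\le Mm$. The claim is clear if $M=0$ or $M+m=\infty$, and otherwise it follows from
\[
M(M+m-p-q)=(M-p)(M-q)+(Mm-pq)\ge0 .
\]
Integrating (\ref{eq:swap}) over $s$ and $t$ gives (\ref{eq:mtp}) for the marginal density of $z$. Further variables are removed one at a time.
\end{proof}

When two variables are independent, nothing is lost in this integration. This is the whole content of the next proof.

\begin{prop}\label{prop:three}
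If $(X_1,X_2,X_3)$ is $\mtp$ and $1\cip2$, then $1\cip\{2,3\}$ or $2\cip\{1,3\}$.
\end{prop}

\begin{proof}
Consider
\begin{align*}
L&=f(x,y',s)f(x',y,t)+f(x,y',t)f(x',y,s),\\
R&=f(x,y,s)f(x',y',t)+f(x,y,t)f(x',y',s).
\end{align*}
By Lemma~\ref{lem:swap}, $L\le R$ for all $s,t$ if $(x-x')(y-y')\ge0$, and $R\le L$ for all $s,t$ otherwise. Since $f_{12}=f_1f_2$ almost everywhere, $L$ and $R$ have the same finite integral over $(s,t)$, namely $2f_1(x)f_1(x')f_2(y)f_2(y')$, for almost all $(x,x',y,y')$. Hence $L=R$. This equality and those below hold almost everywhere.

Integrating $L=R$ over $x'$ and $y'$ gives
\begin{equation}\label{eq:first}
f_{13}(x,s)f_{23}(y,t)+f_{13}(x,t)f_{23}(y,s)=f(x,y,s)f_3(t)+f(x,y,t)f_3(s).
\end{equation}
Put $\alpha=f_{13}-f_1f_3$ and $\beta=f_{23}-f_2f_3$. Integrating (\ref{eq:first}) over $t$ gives
\begin{equation}\label{eq:second}
f(x,y,s)=f_1(x)f_2(y)f_3(s)+\alpha(x,s)f_2(y)+f_1(x)\beta(y,s).
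\end{equation}
It suffices to show that $\alpha=0$ or $\beta=0$, for then (\ref{eq:second}) reads $f=f_1f_{23}$ or $f=f_2f_{13}$.

When (\ref{eq:second}) is substituted into (\ref{eq:first}), all terms containing $f_3$ cancel and there remains
\[
\alpha(x,s)\beta(y,t)+\alpha(x,t)\beta(y,s)=0 .
\]
For fixed $(x,y)$, set $\gamma(s)=\alpha(x,s)\beta(y,s)$. Multiplying the last identity by its first term yields
\[
\{\alpha(x,s)\beta(y,t)\}^2=-\gamma(s)\gamma(t).
\]
The right side is negative whenever $s$ and $t$ both lie in $\{\gamma>0\}$ or both lie in $\{\gamma<0\}$. So these two sets are null for almost all $(x,y)$, and therefore $\alpha(x,s)\beta(y,t)=0$. The two factors have no variable in common, so one of them vanishes almost everywhere.
\end{proof}

\section{Independence models under total positivity}\label{sec:CI}

We can now prove the corrected form of \cite[Theorem 5.3]{F}.

\begin{thm}\label{thm:main}
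Let $P$ be $\mtp$.
\begin{itemize}
\item[(i)] The independence model of $P$ is an upward-stable compositional semigraphoid.
\item[(ii)] If $u\cip v\cd C$ and $w\notin C\cup\{u,v\}$, then for $P$-almost every $x_C$, at least one of $u\cip w$ and $v\cip w$ holds under $P^{x_C}$. In particular, singleton-transitivity holds for $C=\varnothing$.
\end{itemize}
\end{thm}

\begin{proof}
Let $u\cip v\cd C$ and $w\notin C\cup\{u,v\}$. For almost every $x_C$, the distribution of $(X_u,X_v,X_w)$ under $P^{x_C}$ is $\mtp$ by Lemma~\ref{lem:swap}, and satisfies $u\cip v$ by (\ref{eq:slice}). Proposition~\ref{prop:three} gives $u\cip\{v,w\}$ or $v\cip\{u,w\}$ under $P^{x_C}$, which proves (ii). Both alternatives imply $u\cip v\cd w$ under $P^{x_C}$, so $u\cip v\cd C\cup w$ by (\ref{eq:slice}). By iteration,
\begin{equation}\label{eq:up}
u\cip v\cd C\quad\Longrightarrow\quad u\cip v\cd K\quad\text{whenever }C\subseteq K\subseteq V\setminus\{u,v\}.
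\end{equation}

Now let $A=\{u_1,\dots,u_k\}$ and $B=\{v_1,\dots,v_l\}$, suppose that $u_i\cip v_j\cd C$ for all $i,j$, and let $D\subseteq V\setminus(A\cup B)$. By (\ref{eq:up}),
\[
u_i\cip v_j\cd C\cup D\cup\{u_1,\dots,u_{i-1},v_1,\dots,v_{j-1}\}\qquad\text{for all }i,j.
\]
Combining these by (\ref{eq:sg}), first over $j$ and then over $i$, gives $A\cip B\cd C\cup D$. Since a statement about sets implies the statements about their elements, this proves upward-stability and, with $D=\varnothing$, composition.
\end{proof}

The block decomposition of \cite[Theorem 5.5]{F} needs only the case $C=\varnothing$, and so remains valid.

\begin{cor}\label{cor:block}
If $P$ is $\mtp$, then $V$ splits into mutually independent blocks such that any two distinct variables in the same block are dependent.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(ii), being equal or marginally dependent is an equivalence relation on $V$. By composition, each class is independent of the union of the others.
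\end{proof}

In Theorem~\ref{thm:main}(ii), the alternative that holds may change with $x_C$. The proof in \cite{F} reduces singleton-transitivity to the case $C=\varnothing$, which overlooks this possibility. The next example shows that it does occur.

\begin{ex}\label{ex:counter}
On $\{0,1\}^4$ let $p(x)=2^{h(x)}/49$, where
\[
h(x)=(1-x_4)\,x_1x_3+x_4\,(x_1+x_2+x_3+x_2x_3).
\]
The values of $49\,p(x)$ are
\[
\begin{array}{c|cccccccc}
x_1x_2x_3&000&001&010&011&100&101&110&111\\ \hline
x_4=0&1&1&1&1&1&2&1&2\\
x_4=1&1&2&2&8&2&4&4&16
\end{array}
\]
and the base-two log-odds ratios of each pair, given the other two variables, are
\[
\begin{array}{c|cccccc}
\text{pair}&12&13&23&14&24&34\\ \hline
\text{log-odds ratio}&0&1-x_4&x_4&1-x_3&1+x_3&1-x_1+x_2
\end{array}
\]
All of these are non-negative. By telescoping, $h(x\wedge y)+h(x\vee y)-h(x)-h(y)$ is a sum of such log-odds ratios, so $p$ is $\mtp$.

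Given $X_4=0$, the variable $X_2$ is independent of $(X_1,X_3)$, while $X_1$ and $X_3$ have odds ratio $2$. Given $X_4=1$, the variable $X_1$ is independent of $(X_2,X_3)$, while $X_2$ and $X_3$ have odds ratio $2$. Hence
\[
1\cip2\cd4\quad\text{and}\quad1\cip2\cd\{3,4\},\qquad\text{but neither}\quad1\cip3\cd4\quad\text{nor}\quad2\cip3\cd4 .
\]
Thus singleton-transitivity fails. By Theorem~\ref{thm:main}(ii), this cannot happen with fewer than four variables.

Moreover, $G(P)$ contains every edge except $12$. The path $(1,3,2)$ avoids vertex $4$ although $1\cip2\cd4$, so $P$ is not faithful to $G(P)$. As $p$ is strictly positive, its independence model is a graphoid, and \cite[Theorem 6.1]{F} fails too.\qed
\end{ex}

\section{Faithfulness under total positivity}\label{sec:faith}

Example~\ref{ex:counter} suggests using one graph for each value of the conditioning variables. We use the following standard fact \cite[Proposition 3.1 and Theorem 3.7]{Lau}: if $f$ is positive and continuous, and $C$ separates $A$ from $B$ in $G(P)$, then $A\cip B\cd C$. Continuity is automatic for discrete variables.

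\begin{prop}\label{prop:context}
Let $P$ be $\mtp$. If $A\cip B\cd C$, then for $P$-almost every $x_C$ no path of $G(P^{x_C})$ joins $A$ to $B$. The converse holds if $f$ is positive and continuous.
\end{prop}

\begin{proof}
By upward-stability for $P^{x_C}$, adjacent vertices of $G(P^{x_C})$ are dependent under $P^{x_C}$. By Corollary~\ref{cor:block}, so are the two ends of any path. The first claim now follows from (\ref{eq:slice}). For the converse, apply the fact just quoted to $P^{x_C}$ with empty separator, and use (\ref{eq:slice}) again.
\end{proof}

Faithfulness therefore requires that the edges of some path be present for the same values of $x_C$. Let $N(e)$ be the set of vertices adjacent to both ends of an edge $e$. A path is \emph{chordless} if no two non-consecutive vertices on it are adjacent.

\begin{thm}\label{thm:faith}
For a graph $G=(V,E)$ the following are equivalent:
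\begin{itemize}
\item[(i)] every $P$ with a positive continuous $\mtp$ density and $G(P)=G$ is faithful to $G$;
\item[(ii)] $N(e)\cap N(e')=\varnothing$ whenever $e$ and $e'$ are distinct edges of a chordless path of $G$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Delta_u$ be the difference operator that compares two values $x_u<x_u'$ of coordinate $u$. For positive continuous $f$, the pair $e=uv$ is absent from $G(P)$ exactly when the log-odds ratio $\delta_e=\Delta_u\Delta_v\log f$ vanishes identically. Since difference operators commute, $\delta_e$ does not depend on $x_c$ for $c\notin N(e)\cup\{u,v\}$.

Assume (ii). Separation implies independence, so suppose that $C$ does not separate $A$ from $B$. Take a shortest path from $A$ to $B$ avoiding $C$; it is chordless. For each of its edges $e$, let $U_e$ be the set of $x_C$ at which $\delta_e$ is not identically zero in its remaining arguments. This set is open and non-empty, and membership in it depends only on the coordinates in $C\cap N(e)$. By (ii), different edges involve disjoint sets of coordinates. So $\bigcap_eU_e$ is open and non-empty, and has positive probability. For almost all $x_C$ in this set, the path lies in $G(P^{x_C})$. By Proposition~\ref{prop:context}, $A\cip B\cd C$ fails.

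Conversely, suppose that $c\in N(ij)\cap N(kl)$ for distinct edges $ij$ and $kl$ of a chordless path $\pi$. Then $c$ is not on $\pi$. Define a distribution on $\{0,1\}^V$ by
\[
\log p(x)=\text{const}+\sum_{uv\in E}x_ux_v-x_c\,x_ix_j-(1-x_c)\,x_kx_l .
\]
Here $\delta_{ij}=1-x_c$ and $\delta_{kl}=x_c$. For any other edge, $\delta_e$ equals $1$ at $x=0$ and is non-negative, since only the term $-x_cx_ix_j$ can lower it, and by at most $1$. For non-edges it is zero. Hence $P$ is $\mtp$, as in Example~\ref{ex:counter}, and $G(P)=G$.

Let $C$ consist of the vertices not on $\pi$. For every $x_C$, the graph $G(P^{x_C})$ is $\pi$ with one of $ij$, $kl$ deleted. By Proposition~\ref{prop:context}, the ends of $\pi$ are independent given $C$, although $C$ does not separate them in $G$.
\end{proof}

Condition (ii) covers, for instance, all triangle-free graphs. One can also restrict the density and leave the graph free.

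\begin{cor}\label{cor:pair}
If $P$ has a positive continuous $\mtp$ density that is a product of functions of at most two variables, then $P$ is faithful to $G(P)$, and its independence model is singleton-transitive.
\end{cor}

\begin{proof}
Now $\delta_{uv}$ depends only on the coordinates $u$ and $v$, so $G(P^{x_C})$ is the subgraph of $G(P)$ induced by $V\setminus C$. Proposition~\ref{prop:context} gives faithfulness. Graph separation is singleton-transitive, because paths from $u$ to $w$ and from $w$ to $v$ that avoid $C$ together contain a path from $u$ to $v$ that avoids $C$.
\end{proof}

This includes ferromagnetic Ising models, as well as the Gaussian case, where faithfulness is due to Slawski and Hein \cite{SH}.

\section{Discussion}\label{sec:disc}

Upward-stability, composition and the block decomposition all come from the equality case of (\ref{eq:swap}). Discrete, continuous and mixed variables are handled together, and zeros of the density need no separate treatment.

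The only obstruction to singleton-transitivity is independence that holds for some values of the conditioning variables and not for others, known as context-specific independence \cite{BFGK}. Indeed, if the set of $x_C$ with $u\cip w$ under $P^{x_C}$ has probability $0$ or $1$, then Theorem~\ref{thm:main}(ii) yields $u\cip w\cd C$ or $v\cip w\cd C$. Such independences should not be dismissed as exotic, since maximum likelihood estimates in binary $\mtp$ models exhibit them \cite{LUZ}. Arguments that infer faithfulness from $\mtp$ therefore need a further hypothesis, such as those of Theorem~\ref{thm:faith} or Corollary~\ref{cor:pair}.

\end{document}
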